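# Existence and scaling of sharp-cornered dendrites at very low undercoolings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady dendritic growth in the two-dimensional symmetric model with the convexified surface energy $1+\gamma\cos4\theta$, in the range $1/15<\gamma<1$ where orientations are missing. For every $\gamma\ge1/2$ and every sufficiently small undercooling $\Delta$, we prove that a steady dendrite with a sharp corner at its tip exists. For every $\gamma>1/15$ we prove that any such dendrite has an Ivantsov tail of radius $\rho$, with $v\rho^2$ and $v/\Delta^4$ confined between positive constants as $\Delta\to0$. The velocity $v$ is inversely proportional, up to bounded factors, to the size of the Wulff shape. For the dendrites constructed here, the tip protrudes beyond the parabola by a length $\lambda\sim\rho$. No linearization about the parabola is made.

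---

The selection of a growth velocity by a needle crystal is a central problem of pattern formation. Diffusion alone admits the continuous family of Ivantsov parabolas [1], and for weak anisotropy solvability theory explains how surface tension selects one with a smooth tip [2]. Strongly anisotropic crystals look different. Maurer *et al.* [3] observed pointed, faceted tips in slow growth. Mozos and Guo [4] found sharp corners in phase-field simulations at $\gamma=0.1$. They reported that $v\rho^2$ is roughly constant, and that the distance $\lambda$ from the tip to the fitted parabola is proportional to $\rho$.

These laws follow formally from the small Péclet number limit, if one assumes that the limit exists [5]. Faceted needles have been treated analytically and numerically in the one-sided model at zero Péclet number [6], and by simulation and an approximate shape ansatz in the symmetric model [7]. Brener *et al.* [8] solved the selection problem for a triple junction of small opening angle, where the equation becomes linear. Nani, Philippe and Plapp [9] simulated cornered dendrites for $\gamma>1/15$ with a curvature regularization, and left their theory open. The rigorous selection results known to us concern smooth tips in the one-sided model at small surface tension [10]. We know of no proof that a cornered dendrite of the symmetric model exists, or that it obeys the scaling laws.

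In this paper we give such proofs at finite undercooling. We regard the latent heat source as a measure with a cap on its density, as in constrained equilibrium problems of potential theory [11], and determine both the cap and the interface by a fixed point. The main step is a convexity estimate which shows that this fixed point satisfies the Gibbs–Thomson law.

We use the sharp-interface model with diffusivity $D$ in both phases and no interface kinetics. Lengths are measured in units of $2D/v$, and $s$ is the distance behind the tip. The solid is $K=\{s\ge0,\ |x|\le f(s)\}$, where $f$ is Lipschitz and nondecreasing, with $f(0)=0$. Latent heat is released according to the measure $\mu=\partial_s1_K$, which equals $|dx|$ on the interface. The local undercooling $W$ is given by [12]

$$
W=\Delta-U,\qquad U=G*\mu,\qquad G=\frac{e^{s}K_0(r)}{\pi},\qquad r^2=x^2+s^2 . \tag{1}
$$

Thus $\mathcal LW\equiv(\nabla^2-2\partial_s)W=2\mu$. We write $w(s)=W(f(s),s)$ for its interfacial value. The Péclet number $p\simeq\Delta^2/\pi$ is defined by $\Delta=\mathrm{Iv}(p)\equiv\sqrt{\pi p}\,e^p\,\mathrm{erfc}\sqrt p$. The Ivantsov radius is $\rho=2Dp/v$, which equals $p$ in our units.

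The anisotropy is $\eta=1+\gamma\cos4\theta$, where $\theta$ is the angle between the normal and the growth axis, so that $f'=\cot\theta$. The Gibbs–Thomson law is $w=dA\kappa$, where $A=\eta+\eta''$, $d=d_0v/2D$ and $d_0$ is the capillary length. The capillarity vector [13] has components

$$
\xi_\perp=\eta\sin\theta+\eta'\cos\theta,\qquad \xi_\parallel=\eta\cos\theta-\eta'\sin\theta,
$$

with derivatives $A\cos\theta$ and $-A\sin\theta$. Forces balance at a corner when $\xi_\perp=0$. This gives the angle $\theta_c\in(0,\pi/4)$ and the half-diagonal $a=\xi_\parallel(\theta_c)$ of the Wulff shape:

$$
6\cos^22\theta_c+8\cos2\theta_c=\frac{1-\gamma}{\gamma},\qquad a=16\gamma\cos\theta_c\cos2\theta_c . \tag{2}
$$

Since $A$ increases on $[0,\pi/4]$ and vanishes somewhere in $(0,\theta_c)$, it is positive on $[\theta_c,\pi/2-\theta_c]$. These orientations have slopes $f'$ between $g_-=\tan\theta_c$ and $g_+=\cot\theta_c$. On this interval $\Xi(f')\equiv\xi_\parallel$ increases from $0$ to $a$.

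A parabolic tail necessarily enters the missing range $f'<g_-$. There we use the convexified energy [14], which describes infinitely fine corrugations and sets $\Xi=0$. Since $A\kappa=-\partial_s\Xi(f')$, the Gibbs–Thomson law and the force balance at the tip combine into

$$
\Xi(f'(s))=a-\frac1d\int_0^sw(t)\,dt\qquad\text{for a.e. }s>0 . \tag{3}
$$

By a *cornered dendrite* we mean a solution $(d,f)$ of (1) and (3) with $d>0$, $0\le f'\le g_+$ and $w\ge0$. The last condition says that the interface is nowhere superheated, and it holds for every convex crystal. Let $b$ be the first zero of the right side of (3). The tip region is $s<b$, and the trailing region $s>b$ is isothermal.

**Theorem 1.** *There is $\Delta_0>0$ such that a cornered dendrite exists for all $1/2\le\gamma<1$ and $0<\Delta<\Delta_0$. Its interfacial undercooling $w$ is convex and nonincreasing.*

**Theorem 2.** *Let $\gamma_1>1/15$. There are $C,\Delta_1>0$, depending only on $\gamma_1$, such that all cornered dendrites with $\gamma_1\le\gamma<1$ and $0<\Delta<\Delta_1$ have the following properties, in physical units.*

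*(i) The three numbers*

$$
\frac{v\rho^2}{aDd_0},\qquad \frac{v\,a\,d_0}{D\Delta^4},\qquad \frac b\rho
$$

*lie between $1/C$ and $C$.*

*(ii) The tail satisfies $f(s)^2/(2\rho s)\to1$ as $s\to\infty$.*

*(iii) Any sequence with $\Delta\to0$ has a subsequence whose profiles, scaled by $\rho$, converge locally uniformly. In these units every limit satisfies $f(s)^2=2(s-\lambda)+o(1)$ as $s\to\infty$, with $|\lambda|\le C$. If the functions $w$ are nonincreasing, as in Theorem 1, then $\lambda\ge1/C$.*

We begin with estimates needed for both theorems. Call a profile *admissible* if $0\le f'\le g_+$, $w\ge0$, and $f'\ge g_-$ a.e. on $\{w>0\}$. A cornered dendrite is admissible by (3). From now on $\Delta$ is small, and $C$ denotes constants depending only on $\gamma_1$. Standard facts about elliptic equations and harmonic functions are taken from Ref. [15].

For an admissible profile, $0\le W\le\Delta$ everywhere. Indeed, the potential of any bounded part of $\mu$ is at most $\Delta$ on its support and vanishes at infinity. Also $U\le e^{2s}$ for $s<0$.

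We use two tools. The first is a maximum principle. A bounded subsolution of $\mathcal L$ is nonpositive if it is so on the boundary of its domain and, uniformly, in the limit $s\to-\infty$. This follows from the barrier $e^s\cosh x$. We compare with translates of the Ivantsov fields

$$
\Pi_{p'}=\min\Big\{1,\ \frac{\mathrm{erfc}\sqrt{r-s}}{\mathrm{erfc}\sqrt{p'}}\Big\},
$$

which solve $\mathcal L\Pi=0$ outside the parabola $P_{p'}=\{r-s\le p'\}$. For $p'=0$ this parabola is a half-line.

The second tool is local. The function $V=e^{-s}W$ obeys $\nabla^2V=V+2e^{-s}\mu$, and $\mu(B_h)\le2h$ for every disk of radius $h$. Hence, if $h\le1$ and $W\le H$ on $B_{2h}(z)$, the Riesz representation gives, for any exponent $\epsilon\in(0,1)$,

$$
\mu(B_h(z))\le CH,\qquad |W(z')-W(z'')|\le C_\epsilon(H+h)\Big(\frac{|z'-z''|}{h}\Big)^{\epsilon}\quad\text{in }B_h(z). \tag{4}
$$

We claim that every admissible profile satisfies

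$$
w\le Cp,\qquad f(s)\le C\sqrt{ps},\qquad \big|W-\Delta\,\mathrm{erf}\sqrt{r-s}\big|\le Cp,\qquad w(0)\ge p/C . \tag{5}
$$

Let $M=\sup w$, so that $W\le M$ in $K$. The half-line running backwards from any interface point $z$ lies in $K$. Comparison with its Ivantsov field gives

$$
W(z')\le M+C\Delta|z'-z|^{1/2}. \tag{6}
$$

Suppose $M\ge\Delta^2$, and take $z$ with $W(z)\ge M/2$. By (4) and (6), $W>0$ on $B_{M/C}(z)$. Admissibility then shows that this disk has $\mu$-mass at least $M/C$. Apply Jensen's formula to $V$ on $B_M(z)$, and let $W(z)\to M$. The result is

$$
M+M/C\le e^M\big(M+C\Delta\sqrt M\big).
$$

Since $M\le\Delta$ is small, $M\le C\Delta^2$. This is the first bound in (5).

The second bound is trivial for $s\le p$. For $p\le s\le1/C$ it follows from (4) and (6) at the tip. For $s\ge1/C$, consider the sources at depth less than $s$ with $|x|\le\sqrt s$. They contribute at least $\min\{f(s)/\sqrt s,1\}/C$ to $U(0,2s)$, which is at most $\Delta$. The bound follows again.

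Consequently $K\subset P_{Cp}$ and $U\le\Delta\Pi_{Cp}$. Together with $W\le M+\Delta(1-\Pi_0)$, this gives the third bound.

For the last bound, let $\varphi$ be the polar angle measured from the growth direction. The sector $|\varphi|<\pi/2+\theta_c$ is liquid. By the third bound, $W\ge p$ on its arc $r=C_1p$ if $C_1$ is large. Compare $V$ with the Bessel barrier $I_\nu(r)\cos\nu\varphi$, where $\nu=\pi/(\pi+2\theta_c)<1$. This gives $W(0,-r)\ge p(r/p)^\nu/C$ for $r\le p$. Now use (4) with $h=p$ and $\epsilon>\nu$, and take $r/p$ small but fixed. We obtain $w(0)\ge p/C$, completing the proof of (5).

We now construct the dendrite of Theorem 1. For $\gamma\ge1/2$, Eq. (2) gives $\cos2\theta_c\le(\sqrt{22}-4)/6$. Therefore

$$
0.89\le g_-<g_+\le1.123,\qquad \delta\equiv g_+-g_-\le0.232,\qquad \pi/4-\theta_c\le3.31^\circ . \tag{7}
$$

By (5) we can fix $R=Cp$ so that $f(R)<g_-R$ for all admissible profiles.

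Given a continuous $w\ge0$ with $w(0)>0$, let $\hat w$ be the greatest convex function on $[0,R]$ that lies below $w$ and vanishes at $R$. Extend it by zero. It is nonnegative and nonincreasing, has positive integral, and depends continuously on $w$ in the uniform norm. Define the cap $c=c[w]$ by

$$
c(s)=\Phi(m(s)),\qquad m(s)=\frac{\int_s^\infty\hat w}{\int_0^\infty\hat w},\qquad \Phi(m)=\Xi^{-1}(am)\in[g_-,g_+] . \tag{8}
$$

For an integer $n$, consider continuous slopes $f':[0,n]\to[0,g_+]$, extended by zero beyond $n$. Compute $w$ from (1), and apply the map

$$
f'\mapsto c[w_++1/n]\,\min\{1,nw_+\},\qquad w_+=\max\{w,0\}.
$$

This map is continuous and compact, because $G$ has only a logarithmic singularity. Schauder's theorem gives a fixed point. There $w\ge0$ on the support of $\mu$, so $W\ge0$ everywhere.

As $n\to\infty$, a subsequence of these profiles converges locally uniformly. So do the fields, since the influence of sources far behind decays exponentially. The limit is admissible, and hence $w(0)>0$ by (5). The caps therefore converge too, and the limit satisfies

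$$
w\ge0,\qquad 0\le f'\le c[w],\qquad f'=c[w]\ \text{ on }\{w>0\}. \tag{9}
$$

It remains to prove that

$$
w''(s)>0\qquad\text{whenever }s>0\text{ and }w(s)>0 . \tag{10}
$$

Indeed, the components of $\{w>0\}$ are bounded by (5), and a positive convex function cannot vanish at both ends of an interval. So (10) implies $\{w>0\}=[0,b)$ with $b<R$. Then $w$ is convex on $[0,\infty)$ and $\hat w=w$. Equations (8) and (9) become Eq. (3), with the selected value $d=a^{-1}\int_0^bw$.

To prove (10) we first describe the cap. Differentiation gives

$$
\Phi'=\frac{a}{A\sin^3\theta},\qquad \Phi''=\frac{a^2\,(A'/A+3\cot\theta)}{(A\sin^2\theta)^2}.
$$

In the range (7), $A$ is concave and $|A'/A|\le4\tan13.3^\circ<1$. The numerator of $\Phi''$ is thus positive and decreasing in $\theta$, while the denominator increases. As $\theta$ decreases with $m$, the function $\Phi'$ is increasing and convex.

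It follows that $-c'=\Phi'(m)\hat w/\int\hat w$ is a product of nonnegative, nonincreasing convex functions, and so has these properties itself. Hence

$$
c(t)=g_-+\delta\,\big\langle(1-t/\beta)_+^2\big\rangle,
$$

where the brackets denote an average over some probability distribution of $\beta\in(0,R]$. Put $c(t)=g_+$ for $t<0$. Fix $s>0$ and set $y=\min\{1,s/\beta\}$. Then, for $t>0$,

$$
\begin{aligned}
-c'(s)&=\frac{2\delta}{s}\langle y(1-y)\rangle, &\qquad \frac1s\int_0^sc&\le c(s)+\frac{3\delta}8,\\
c(s-t)+c(s+t)-2c(s)&\le\frac{2\delta t^2}{s^2}\langle y^2\rangle, &\qquad c(s-t)-c(s+t)&\le\frac{\delta t}{s}.
\end{aligned} \tag{11}
$$

The first three relations are checked for each $\beta$ separately. The fourth is trivial for $t\ge s$. For $t\le s$ it holds because the mean of the convex function $-c'$ over $[s-t,s+t]$ increases with $t$.

Now suppose $w(s)>0$. Write $x=f(s)$, $z=(x,s)$, $g=c(s)=\cot\theta$ and $k=-c'(s)$. By (11), $0\le kx\le\delta g_+/2<g^2$. Near $z$ the interface is of class $C^{2,1}$. Thus $w''$ exists, and is obtained by applying

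$$
\mathcal D=(g\partial_X+\partial_Y)^2-k\partial_X
$$

to the kernel and taking the Hadamard finite part. Here $(X,Y)$ is the position of $z$ relative to the source.

Let $N$ be a large constant, take $Np$ small, and put $\ell=\sqrt N\,p$. Split $\mu=\mu_1+\mu_2$, where $\mu_1$ contains the sources whose depth is within $Np$ of $s$. By (4) and (6), $\mu_1$ has mass at most $C\ell$, and $W\le C\ell$ on $B_{Np}(z)$.

Since $|\nabla G|\le C/r$ for $|Y|\le1$, the field $W_2=W+G*\mu_1$ has mean oscillation at most $C\ell$ on this disk. It solves $\mathcal LW_2=0$ there, so its second derivatives are at most $C\ell/(Np)^2$ on $B_{Np/2}(z)$. Moreover $k=0$ unless $s<R$, in which case the smaller disk reaches the axis, where $\partial_xW_2=0$. Therefore

$$
|\mathcal DW_2(z)|\le\frac{C}{N^{3/2}p}. \tag{12}
$$

For the sources $\mu_1$ we write $-\pi G=\ln r+\mathcal E$. The main term of $\pi w''$ is $S=\mathrm{f.p.}\!\int\mathcal D\ln r\,d\mu_1$, where

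$$
\mathcal D\ln r=-\cos^2\alpha\left[\frac{(1+g^2)\cos(2\alpha-2\theta)}{X^2}+\frac kX\right],\qquad\tan\alpha=\frac YX . \tag{13}
$$

Consider first the right branch of the interface. Its sources lie at $X=\pm u$, the upper sign referring to those nearer the tip. These nearer sources extend to $u=x_1$, where $0<x_1\le\min\{x,C\ell\}$. Let $q_\pm(u)=X/Y$ be the chord slopes, with $q_-=0$ once $\mu_1$ is exhausted. Set

$$
n(q)=\frac{q^2}{1+q^2},\qquad n_\pm=n(q_\pm)=\cos^2\alpha,\qquad n_0=n(g).
$$

We bound $\cos(2\alpha-2\theta)$ by one. The sources with $u<x_1$ then contribute at least

$$
\frac{2g^2}{x_1}-\int_0^{x_1}\left[(1+g^2)\frac{n_++n_--2n_0}{u^2}+k\,\frac{n_+-n_-}{u}\right]du, \tag{14}
$$

where the first term comes from the finite part.

Let $\bar q_\pm$ be the mean of $c$ between $s$ and $s\mp u/g$. We claim that $q_\pm\le\bar q_\pm$. Each chord slope is at most the mean of the nonincreasing function $c$ over the depths it spans. A chord with $q_+>g$ spans less than $u/g$, while a chord with $q_-\le g$ spans at least $u/g$. If $q_+\le g$ the claim is trivial.

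The coefficients of $n_\pm$ in the integrand of (14) are at least $u^{-2}$. So we may replace $n_\pm$ by $\bar n_\pm=n(\bar q_\pm)$ and retain the nonnegative surplus

$$
Q=\int_0^{x_1}(\bar n_+-n_++\bar n_--n_-)\,\frac{du}{u^2}.
$$

The function $n$ is concave on $[g_-,g_+]$, and $(1+g^2)n'(g)\le1$. Also, (11) gives

$$
\bar q_++\bar q_--2g\le\frac{2\delta\langle y^2\rangle u^2}{3g^2s^2},\qquad \bar q_+-\bar q_-\le\frac{\delta u}{2gs},\qquad \frac{x}{gs}\le1+\frac{3\delta}{8g}\le1.098 .
$$

Hence (14) is at least

$$
\frac{2g^2}{x_1}+Q-\frac{0.804\,\delta\langle y^2\rangle}{x}-0.072\,k .
$$

For $u>x_1$ on the right branch, the $X^{-2}$ term of (13) contributes at least $-g^2/x_1$, because $q_-\le g$. The $k$ term is nonnegative there.

On the left branch, sources nearer the tip than $z$ have $x\le X\le2x$ and $\alpha\ge0$. The others have $X\ge2x$ and $\alpha\le0$. Let $J_+$ and $J_-$ be the maxima of $\cos^2\alpha\cos(2\alpha-2\theta)$ over $[0,\pi/2]$ and $[-\pi/2,0]$. The $X^{-2}$ term then contributes at least $-(1+g^2)(J_++J_-)/(2x)$.

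The $k$ term from $x\le X\le3x$ contributes at least $-k\ln3$. For $u>x$ we pair the left source at $X=u+2x$ with its mirror image at $X=-u$. Since $\partial_X(X/r^2)\le1/(8X^2)$, the $k$ terms of these pairs contribute at least

$$
-\frac k8\int_x^\infty\Big(\frac1u-\frac1{u+2x}\Big)du=-\frac k8\ln3 .
$$

The total coefficient of $-k$ is $\frac98\ln3+0.072<1.308$, and $kx\le2g_+\delta\langle y(1-y)\rangle$. Adding all contributions gives

$$
S\ge Q+\frac{g^2}{x_1}-\frac1x\left[\frac{1+g^2}{2}(J_++J_-)+\delta\,\big\langle0.804\,y^2+2.94\,y(1-y)\big\rangle\right]. \tag{15}
$$

The quadratic in $y$ has maximum $2.94^2/8.544<1.012$. The last term in the bracket is therefore less than $0.235$.

Concavity of $\ln\cos$, applied to the angles $\alpha$, $\alpha$ and $2\theta-2\alpha$, gives $J_+=\cos^3(2\theta/3)$. We now check that

$$
g^2-\tfrac12(1+g^2)(J_++J_-)>0.249 . \tag{16}
$$

If $g\ge1$, then $J_-=\cos2\theta$. The left side equals $(1+g^2)(1-J_+)/2$, which is at least $1-\cos^327.7^\circ>0.3$.

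If $g\le1$, then $J_-\le\sin^2(\theta-\pi/4)\,|\cos2\theta|<0.0004$. The remaining terms equal $(1+g^2)[\cos^2\theta-\frac12\cos^3(2\theta/3)]$, and both factors decrease with $\theta$. At $g=0.89$ we have $J_+<0.6055$, so these terms exceed $0.7921-0.89605\times0.6055>0.2495$. This proves (16). Since $x_1\le x$, we conclude that

$$
S\ge Q+\frac{0.014}{x_1}. \tag{17}
$$

It remains to bound the effect of $\mathcal E$. For $|Y|\le1$, $\partial_X\mathcal E$ is bounded and the second derivatives of $\mathcal E$ are $O(1/r)$. Near the origin they equal those of $Y\ln r$, up to $O(|\ln r|)$. The leading part of $\mathcal D\mathcal E$ is thus $j(\alpha)/X$, with $j$ smooth and $j(\pi/2)=0$.

Pairing $X=\pm u$ for $u<x_1$, this part contributes at most

$$
C\int_0^{x_1}\big(|n_+-n_0|+|n_--n_0|\big)\frac{du}{u}\le Cx_1Q+C\int_0^{x_1}(\bar n_+-\bar n_-)\frac{du}u\le C\ell Q+C
$$

in absolute value. Everything else contributes at most $C\ln(2+\ell/x_1)+C\ell/x$. As $\ell\to0$, all these errors are negligible compared with the right side of (17). Using (12) and $x_1\le C\ell$, we find

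$$
w''(s)\ge\frac1p\left(\frac{1}{CN^{1/2}}-\frac{C}{N^{3/2}}\right),
$$

with $C$ independent of $N$. Choosing first $N$ large and then $\Delta$ small proves (10), and with it Theorem 1.

We turn to the scaling laws, for an arbitrary cornered dendrite with $\gamma\ge\gamma_1$. In the tip region $f'\ge g_-$, so (5) gives $b\le Cp$. By (4) and (5), $w\ge p/C$ on $[0,p/C]$, so $b\ge p/C$. Equation (3) now yields

$$
p^2/C\le ad=\int_0^bw\,ds\le Cp^2 .
$$

Substituting $d=d_0v/2D$, $\rho=2Dp/v$ and $p\simeq\Delta^2/\pi$ proves part (i) of Theorem 2.

For the tail, integrate (1) and the Ivantsov field across the crystal. As $s\to\infty$,

$$
\int_0^\infty U\,dx=f(s)+O(1),\qquad \frac1{\sqrt s}\int_0^\infty\Pi_{p'}\,dx\to\frac{\sqrt{2p'}}{\mathrm{Iv}(p')}, \tag{18}
$$

where the limit is $\sqrt{2/\pi}$ for $p'=0$. Let $p_+$ and $p_-$ be the upper and lower limits of $f^2/2s$.

For $p'>p_+$, the solid lies in a translate of $P_{p'}$, so $U\le\Delta\Pi_{p'}$ for that translate. Letting $p'\downarrow p_+$ in (18) gives $\mathrm{Iv}(p_+)\le\Delta$.

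Conversely, $w=0$ for $s\ge b$. Comparison with a multiple of $G$ therefore shows that $W\to0$ in the solid as $s\to\infty$. For $p'<p_-$, or for $p'=0$, a translate of $P_{p'}$ fits deep inside $K$. This gives $U\ge(\Delta-\varepsilon)\Pi_{p'}$ for any prescribed $\varepsilon>0$. By (18), first $p_->0$ and then $\mathrm{Iv}(p_-)\ge\Delta$. Since $\mathrm{Iv}$ is increasing, $p_+=p_-=p$, which is part (ii).

Finally we determine $\lambda$. Divide lengths by $p$ and $W$ by $2p$. By (4) and (5), subsequences converge locally uniformly as $\Delta\to0$. Every limit satisfies

$$
\nabla^2W=\partial_s1_K,\qquad |W-\sqrt{r-s}|\le C,\qquad f\le C\sqrt s,
$$

together with $W\ge0$, $w\le C$, $w(0)\ge1/C$, and $w=0$ beyond some $b\le C$.

Define $\psi$, odd in $x$, by $\psi_x=1_K-W_s$ and $\psi_s=W_x$. By the Calderón–Zygmund estimate it is continuous, with uniform local bounds. It is the harmonic conjugate of $W$ in the liquid, and $\chi=\psi-x$ is the conjugate in the solid.

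Behind $b$, the solid is a channel of width $O(\sqrt s)$ with $W=0$ on its walls. Hence $W\le Ce^{-\sqrt s/C}$ there. The same bound holds for $|\chi|$ up to the walls, by the boundary Hölder estimate and integration of $\chi_x$ from the axis.

Put $\zeta=-s+ix$. Map the liquid conformally and symmetrically onto $\mathrm{Re}\,\omega>0$, sending the tip to $0$ and fixing infinity. The interface becomes $\omega=it$. After rescaling $\omega$, the Herglotz representation of the positive harmonic function $W$ gives

$$
F\equiv W+i\psi=\omega+\frac1\pi\int\frac{w\,dt}{\omega-it}.
$$

Here $w$ is supported in $|t|\le C$. Indeed, $dt$ is the Riesz measure of $\mathrm{Re}\,\omega$ extended by zero, and $\mathrm{Re}\,\omega\le W$. Thus $F=\omega+O(1/\omega)$, and $x=t+O(1)$ on the interface.

The function $x$ is positive and harmonic in the first quadrant of the $\omega$ plane, and vanishes on the real axis. Hence $x=k_0\,\mathrm{Im}\,\omega^2+\mathrm{Im}\,\omega+O(1)$ for some constant $k_0$. The relation $W\sim\sqrt{2\zeta}$ on the growth axis forces $k_0=1/2$.

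It follows that $E=\zeta-(F+1)^2/2$ has bounded imaginary part. Its boundary value is $-H(t)$, where $H=\chi+w\psi$ is odd and $|H|\le Ce^{-|t|/C}$. Therefore

$$
E(\omega)=-\lambda-\frac12-\frac i\pi\int\frac{H(t)\,dt}{\omega-it} \tag{19}
$$

for a real constant $\lambda$. At $\omega=1$ the integral and $F$ are bounded by $C$, and hence so is $\zeta$. This gives $|\lambda|\le C$.

On the trailing region, (19) says that $\psi^2/2-s+\lambda$ is, up to sign, the Hilbert transform of $H$. Since $\int H=0$, its product with $t$ is square integrable. Now $s$ is monotone in $t$, and $\psi^2/2$ has derivative $O(t)$. A deviation of size $\varepsilon$ at large $t$ would therefore persist over an interval of length at least $\varepsilon/(Ct)$. It would add at least $\varepsilon^3t/C$ to the square integral, which is impossible.

Hence $\psi^2/2-s+\lambda\to0$. Because $\psi^2-x^2\to0$, we obtain $f^2=2(s-\lambda)+o(1)$.

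Suppose now that $w$ is nonincreasing, and map the solid symmetrically onto a half-plane. There $w$ is a positive superposition of indicator functions of symmetric intervals. The conjugate of each has a single sign for $x>0$. That sign is positive, because $\chi_x=-W_s>0$ on the axis.

Thus $\chi$, $\psi$ and $H$ are nonnegative for $t>0$. Letting $\omega\downarrow0$ in (19) gives the exact relation

$$
\lambda=w(0)+\frac{w(0)^2}{2}+\frac2\pi\int_0^\infty\frac{H(t)}{t}\,dt\ \ge\ w(0)\ge\frac1C .
$$

This completes the proof of Theorem 2.

To summarize, the symmetric model has steady dendrites with a corner of the equilibrium angle for all $1/2\le\gamma<1$ and all small undercoolings. Their tip region and protrusion are both of order $\rho$. The laws $v\rho^2\sim aDd_0$ and $v\sim D\Delta^4/(ad_0)$ hold as two-sided bounds for every cornered dendrite with $\gamma>1/15$. Since $a\simeq\sqrt2(1-\gamma)$ near $\gamma=1$, the velocity grows like $(1-\gamma)^{-1}$ as $\theta_c$ approaches $45^\circ$. The proofs also cover true facets with a square Wulff shape, for which $g_\pm=1$, $\Xi(1)=[0,a]$ and the cap is $c\equiv1$.

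Several questions remain. We have not proved existence for $1/15<\gamma<1/2$, so at the value $\gamma=0.1$ of Ref. [4] Theorem 2 constrains the solutions without producing one. We have also not proved uniqueness or computed the selection constant. Stability is open as well, and is of particular interest because corrugations of finite size make the tip speed oscillate in the regularized simulations of Ref. [9].
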